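\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The exact degree of ill-posedness of Gabor phase retrieval\\ on shifted Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alaifari and Grohs showed that the stability constant of Gabor phase retrieval on the span of the Gaussians $e^{-\pi(t-jq)^2}$, $|j|\le k$, grows at least like $e^{ca^2}$ for every $c<\pi/2$, where $a=kq$.

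We determine this stability constant up to a factor $1+o(1)$, for every step size $q>0$. It is asymptotic to an explicit multiple of $a^{1/2}e^{\pi a^2/2}$ if the measurements are compared in $L^2$, and of $a^{-1/2}e^{\pi a^2/2}$ if they are compared in $W^{1,2}$. Up to phase factors, all nearly extremal orthogonal pairs approach the pair of Alaifari and Grohs. That pair nevertheless misses the optimum by a constant factor, which is given by an Euler product.
\end{abstract}

\section{Introduction}

In phase retrieval, a signal has to be recovered from the absolute values of linear measurements. If the measurements come from a frame of an infinite-dimensional space, the recovery is never uniformly stable \cite{CCD,AG17}. On a finite-dimensional subspace, injectivity does imply a Lipschitz estimate. The growth of the Lipschitz constant along increasing subspaces is therefore a natural measure of ill-posedness.

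We consider the Gabor transform
$$
V_\ph f(x,y)=\int_\R f(t)\ph(t-x)e^{-2\pi ity}\,dt,\qquad \ph(t)=e^{-\pi t^2},
$$
and measure the error by $\dist(f,g)=\min_{\tau\in S^1}\|f-\tau g\|_{L^2(\R)}$. Fix $q>0$, write $T_bf=f(\cdot-b)$, and set
$$
\Hil_k=\operatorname{span}_\C\{T_{jq}\ph : j\in\mathbb Z,\ |j|\le k\},\qquad a=kq .
$$
For $\mathcal D=L^2(\R^2)$, or $\mathcal D=W^{1,2}(\R^2)$ with the norm $\|F\|_{L^2}+\|\nabla F\|_{L^2}$, the stability constant is
$$
C_k(\mathcal D)=\sup\left\{\frac{\dist(f,g)}{\big\||V_\ph f|-|V_\ph g|\big\|_{\mathcal D}} : f,g\in\Hil_k,\ \dist(f,g)>0\right\}.
$$
Alaifari and Grohs \cite{AG} tested this quotient on $f_a^\pm=T_{-a}\ph\pm T_a\ph$. Their main result is that $C_k(W^{1,2})\gtrsim e^{ca^2}$ for each $c<\pi/2$. Their proof gives $C_k(L^2)\gtrsim a^{-1}e^{\pi a^2/2}$ and $C_k(W^{1,2})\gtrsim a^{-2}e^{\pi a^2/2}$.

Most upper bounds in the literature depend on the signal. Stability on atoll domains was proved in \cite{ADGY}. Grohs and Rathmair \cite{GR} bounded the local stability constant in terms of a Cheeger constant; see \cite{APTW,FG} for recent developments. Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT} obtained local stability in the plain $L^2$-norm at finite Hermite expansions. Closest to our setting is the work of Grohs and Liehr \cite{GL} on Gaussian shift-invariant spaces. Their estimate, for squared magnitudes and in different norms, carries a factor $e^{\pi r^2/2}$, where $r$ is the largest gap between points at which $|f|$ is bounded below. For $f_a^\pm$ this factor is $e^{2\pi a^2}$. To our knowledge, no upper bound matching even the exponent $\pi/2$ of \cite{AG} has been available.

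\textbf{Contributions.} We answer two questions.
\begin{itemize}
\item How fast does the stability constant of $\Hil_k$ actually grow?
\item Is $(f_a^+,f_a^-)$ the worst pair?
\end{itemize}
Put
\begin{equation}\label{eq:constants}
\kappa=\frac{\Gamma(3/4)}{\Gamma(1/4)},\qquad P=\prod_{n\ge1}\big(1-e^{-\pi q^2n/2}\big).
\end{equation}
Theorem \ref{thm:main} states that, for every $q>0$ and as $k\to\infty$,
$$
C_k(L^2)\sim\frac{1}{2^{3/4}\kappa}\sqrt{\frac{\pi a}{P}}\;e^{\pi a^2/2},
\qquad
C_k(W^{1,2})\sim\frac{2^{5/4}\kappa}{\sqrt{\pi aP}}\;e^{\pi a^2/2}.
$$
As for the second question, nearly extremal orthogonal pairs approach $(f_a^+,f_a^-)$ in $L^2(\R)$, up to normalization and phase factors. However, exponentially small corrections of that pair increase the quotient by a factor approaching $P^{-1/2}>1$, and no more than this can be gained.

The main step is a sharp integral inequality for the moduli of two Laurent polynomials, in the spirit of P\'olya's bound for the area of a lemniscate \cite{Polya}. The constant $P$ enters as in Szeg\H{o}'s extremal problem on the circle \cite{Szego}.

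\textbf{Outline.} Section \ref{sec:operator} reduces the problem to orthogonal pairs and transfers it to a cylinder. Section \ref{sec:analysis} constructs asymptotically extremal pairs, states the matching estimate for all orthogonal pairs, and deduces the main theorem. The matching estimate is proved in Section \ref{sec:proof}. The remaining proofs are collected in Section \ref{sec:rest}.

\section{The Gabor phase retrieval operator on $\Hil_k$}\label{sec:operator}

Throughout, $\gamma=\pi q^2$ and $\delta=e^{-\gamma k^2/2}=e^{-\pi a^2/2}$. We often consider sequences of functions indexed by $k$ and suppress the index. Limits refer to $k\to\infty$, possibly along a subsequence. Constants may depend on $q$ and on the sequence, but not on $k$. We write
$$
D(f,g)=|V_\ph f|-|V_\ph g|,\qquad
E(f,g)=\frac12\int_{\R^2}|V_\ph f|\,|V_\ph g|\,\Big|\nabla\log\frac{|V_\ph f|}{|V_\ph g|}\Big|^2,
$$
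with $E(f,g)=0$ if $f=0$ or $g=0$.

We begin with the orthogonal reduction of Alharbi, Alshabhi, Freeman and Ghoreishi \cite{AAFG}; see also \cite{FOPT}. Let $f,g$ be elements of a Hilbert space with $\dist(f,g)>0$. Multiply $g$ by a phase factor so that $\langle f,g\rangle\ge0$, and set
\begin{equation}\label{eq:reduction}
t=\frac{\|f-g\|}{\|f+g\|}\in(0,1],\quad u=t\,\frac{f+g}2,\quad v=\frac{f-g}2,\quad f_1=u+v,\quad g_1=u-v.
\end{equation}

\begin{lemma}[\cite{AAFG}]\label{lem:orth}
We have $f_1\perp g_1$ and $\dist(f_1,g_1)=\dist(f,g)$. Every linear functional $\lambda$ satisfies $\big||\lambda f_1|-|\lambda g_1|\big|\le\big||\lambda f|-|\lambda g|\big|$.
\end{lemma}
\begin{proof}
Orthogonality holds because $\|u\|=\|v\|$ and $\langle u,v\rangle$ is real. Both distances equal $2\|v\|$. Unless $\lambda u=\lambda v=0$,
$$
|\lambda f|-|\lambda g|=\frac{4\re(\lambda u\,\overline{\lambda v})}{|\lambda u+t\lambda v|+|\lambda u-t\lambda v|}.
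$$
The denominator is even and convex in $t$, so replacing $t$ by $1$ does not decrease it.
\end{proof}

A pointwise inequality says nothing about gradients, so we need the following supplement.

\begin{proposition}\label{prop:gradient}
For $f,g\in\Hil_k$ with $\dist(f,g)>0$,
$$
\|\nabla D(f,g)\|_{L^2}^2=\pi\|D(f,g)\|_{L^2}^2+E(f,g)\ \ge\ E(f_1,g_1).
$$
\end{proposition}
\begin{proof}
See Section \ref{sec:rest}.
\end{proof}

Let $Z=\C/2\pi i\mathbb Z$, with coordinate $w=s+i\theta$ and measure $dA=ds\,d\theta/2\pi$. We write $Z_L=\{|s|\le L\}$, and $\langle h\rangle_s$ for the mean of $h$ over the circle $\re w=s$. Let $\Pol_k$ be the space of Laurent polynomials $F=\sum_{|j|\le k}F_je^{jw}$.

If $f=\sum_{|j|\le k}c_jT_{jq}\ph$, then $\|f\|_{L^2}\asymp\|c\|_{\ell^2}$, since the $T_{jq}\ph$ form a Riesz sequence (see e.g. \cite{GL}). Evaluating a Gaussian integral gives, with $w=\pi q(x-iy)$,
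\begin{equation}\label{eq:bargmann}
|V_\ph f(x,y)|=\frac{\delta}{\sqrt2}\,e^{-|w|^2/(2\gamma)}\,|\mathcal Lf(w)|,\qquad
\mathcal Lf=\sum_{|j|\le k}c_je^{\gamma(k^2-j^2)/2}e^{jw}\in\Pol_k .
\end{equation}
By Poisson summation and Jacobi's triple product,
\begin{equation}\label{eq:theta}
\Theta(\theta):=\frac2q\sum_{n\in\mathbb Z}e^{-(\theta+2\pi n)^2/\gamma}
=\sum_{m\in\mathbb Z}e^{-\gamma m^2/4+im\theta}
=P\prod_{n\ge1}\big|1+e^{-(2n-1)\gamma/4+i\theta}\big|^2 .
\end{equation}
Thus $\Theta$ is smooth and positive, with arithmetic mean $1$ and geometric mean $P$.

Define $J_0$ and $J_1$ by
\begin{equation}\label{eq:defJ}
\|D(f,g)\|_{L^2}^2=\frac{\delta^2}{2\pi q}\,J_0,\qquad E(f,g)=\frac{\pi q\,\delta^2}{2}\,J_1 .
\end{equation}
For linearly independent $f,g\in\Hil_k$, put
$$
F=\mathcal L\frac{f+g}2,\qquad G=\mathcal L\frac{f-g}2,\qquad \omega=\sigma+i\beta=\frac12\log\frac FG \pmod{\pi i}.
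$$
With $\Omega=e^{-s^2/\gamma}\Theta(\theta)$, periodization in $\theta$ yields
\begin{align}
J_0&=\int_Z\big(|F+G|-|F-G|\big)^2\,\Omega\,dA=\int_Z|FG|\,\Phi_0(\omega)\,\Omega\,dA,\label{eq:J0}\\
J_1&=\int_Z\frac{2|F'G-FG'|^2}{|F^2-G^2|}\,\Omega\,dA=\int_Z|FG|\,\Phi_1(\omega)|\omega'|^2\,\Omega\,dA.\label{eq:J1}
\end{align}
Here, in terms of $r=e^{-4|\sigma|}$ and $z=re^{4i\beta}$, we use the profiles
$$
\Phi_0=\frac{2(1+r-|1-z|)}{\sqrt r},\qquad \Phi_1=\frac{8\sqrt r}{|1-z|},\qquad \Phi_*=\sqrt r .
$$
The third one is auxiliary and satisfies $|FG|\Phi_*(\omega)=\min(|F|,|G|)^2$. We expand each profile as $\Phi=\sum_{m\ge0}\Phi^{(m)}(\sigma)\cos4m\beta$ and call $I=\int_\R\Phi^{(0)}d\sigma$ its mass.

\begin{lemma}\label{lem:mass}
The masses are $I_0=16\kappa^2$, $I_1=\kappa^{-2}$ and $I_*=1$.
\end{lemma}
\begin{proof}
Write $(1-z)^{1/2}=1-\sum_{j\ge1}b_jz^j$ and $(1-z)^{-1/2}=\sum_{j\ge0}\alpha_jz^j$. Parseval's identity gives
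\begin{equation}\label{eq:zeromode}
\Phi_0^{(0)}=2\sqrt r\,\Big(1-\sum_{j\ge1}b_j^2r^{2j-1}\Big),\qquad
\Phi_1^{(0)}=8\sqrt r\sum_{j\ge0}\alpha_j^2r^{2j}.
\end{equation}
Hence $I_0=2-2\sum_{j\ge1} b_j^2/(4j-1)$ and $I_1=8\sum_{j\ge0}\alpha_j^2/(4j+1)$. Now take $x=\mp\frac12$ in the following case of Dixon's formula \cite[Section 3.4]{AAR}:
$$
\sum_{j\ge0}\binom{-x}{j}^2\frac{x}{x+2j}=\frac{\Gamma(1+x/2)^2\,\Gamma(1-x)}{\Gamma(1-x/2)^2\,\Gamma(1+x)},\qquad 0<|x|<1.
$$
The value of $I_*$ is immediate.
\end{proof}

\section{Analysis of the stability constant}\label{sec:analysis}

\subsection{A corrected couple}\label{subsec:couple}

Fix a real polynomial $Q(z)=\sum_{j=0}^nQ_jz^j$ with $Q(0)=1$ and without zeros in $|z|\le1$. For $k>n$, define
$$
f_{k,Q}^\pm=\sum_{j=0}^nQ_j\,e^{-\gamma(kj-j^2/2)}\big(T_{a-jq}\ph\pm T_{-a+jq}\ph\big).
$$
For $Q=1$ this is the pair $(f_a^+,-f_a^-)$ of \cite{AG}. In general it differs from that pair by $O(e^{-\gamma k})$ in $L^2(\R)$, so that $\dist(f_{k,Q}^+,f_{k,Q}^-)\to2\|\ph\|_{L^2}=2^{3/4}$. Near the line $x=0$, however, the Gabor transform of the correction is as large as that of the main term.

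\begin{proposition}\label{prop:couple}
For the pair $(f_{k,Q}^+,f_{k,Q}^-)$,
$$
\lim_{k\to\infty}\frac{kJ_0}{I_0}=\lim_{k\to\infty}\frac{J_1}{kI_1}=\frac1{2\pi}\int_0^{2\pi}|Q(e^{i\theta})|^2\,\Theta(\theta)\,d\theta .
$$
The right-hand side equals $1$ for $Q=1$, and is arbitrarily close to $P$ for suitable $Q$.
\end{proposition}
\begin{proof}
See Section \ref{sec:rest}.
\end{proof}

\subsection{The exact degree of ill-posedness}

The next result says that no orthogonal pair does better.

\begin{proposition}\label{prop:lower}
Let $f,g\in\Hil_k$ be a sequence of orthogonal pairs with $\dist(f,g)=2^{3/4}$, and suppose that $J_0$ grows at most polynomially in $k$. Then
$$
\liminf kJ_0\ge I_0P,\qquad \liminf J_1/k\ge I_1P .
$$
Moreover, there are $\tau,\tau_+,\tau_-\in S^1$, depending on $k$, such that in $L^2(\R)$
\begin{equation}\label{eq:rigid}
f=\tau_+T_a\ph+\tau_-T_{-a}\ph+o(1),\qquad \tau g=\tau_+T_a\ph-\tau_-T_{-a}\ph+o(1).
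\end{equation}
\end{proposition}
\begin{proof}
This follows from Lemmas \ref{lem:separated}, \ref{lem:L2} and \ref{lem:W12}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $q>0$ and $a=kq$, and let $\kappa$ and $P$ be as in \eqref{eq:constants}. As $k\to\infty$,
$$
C_k(L^2)=\frac{1+o(1)}{2^{3/4}\kappa}\sqrt{\frac{\pi a}{P}}\;e^{\pi a^2/2},
\qquad
C_k(W^{1,2})=(1+o(1))\,\frac{2^{5/4}\kappa}{\sqrt{\pi aP}}\;e^{\pi a^2/2}.
$$
\end{theorem}
\begin{proof}
By homogeneity and Lemma \ref{lem:mass}, we have to show that
\begin{equation}\label{eq:inf}
\inf\|D(f,g)\|_{L^2}^2\sim\frac{\delta^2}{2\pi q}\cdot\frac{I_0P}{k},\qquad
\inf\|D(f,g)\|_{W^{1,2}}^2\sim\frac{\pi q\,\delta^2}2\cdot I_1Pk,
\end{equation}
where the infima run over $f,g\in\Hil_k$ with $\dist(f,g)=2^{3/4}$.

The upper bounds follow from Proposition \ref{prop:couple}, \eqref{eq:defJ} and the identity in Proposition \ref{prop:gradient}. Note that $\|D\|_{L^2}^2=O(k^{-2}E)$ for the pairs used there.

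For the lower bounds, take pairs attaining one of the infima up to a factor $1+o(1)$. Their reductions \eqref{eq:reduction} satisfy
$$
\|D(f_1,g_1)\|_{L^2}\le\|D(f,g)\|_{L^2}=O(\sqrt k\,\delta),\qquad E(f_1,g_1)\le\|D(f,g)\|_{W^{1,2}}^2 .
$$
So Proposition \ref{prop:lower} applies to $(f_1,g_1)$ and completes the proof of \eqref{eq:inf}.
\end{proof}

\begin{remark}
Since $C_k(W^{1,2})\,e^{-\pi a^2/2}\to0$, the lower bound $C_k(W^{1,2})\gtrsim e^{ca^2}$ of \cite{AG} holds exactly for $c<\pi/2$, and its implicit constant has to depend on $c$. In the $L^2$-norm the bound also holds at the endpoint, with an additional factor $\sqrt a$.
\end{remark}

\begin{remark}
By Proposition \ref{prop:couple} with $Q=1$, the quotient of the pair $(f_a^+,f_a^-)$ is asymptotic to $\sqrt P\,C_k$ in both norms. This loss is large for fine grids, because $\log P\sim-\pi/(3q^2)$ as $q\to0$. Theorem \ref{thm:main} concerns fixed $q$; we do not claim that its error term is uniform in $q$.
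\end{remark}

\section{Proof of Proposition \ref{prop:lower}}\label{sec:proof}

We first show, with a loss of $e^{Ck}$, that one of the signals $f\pm\tau g$ lives on the right half-line and the other on the left. A differential inequality on a fixed annulus then removes the loss.

Call a sequence of pairs $F,G\in\Pol_k$ \emph{separated} if there is a constant $K\ge1$ such that, for all large $k$,
\begin{gather}
|F_j|,\,|G_{-j}|\le e^{Kk}\quad\text{and}\quad|F_{-j}|,\,|G_j|\le e^{Kk-\gamma j^2/2}\qquad(0\le j\le k),\label{eq:S1}\\
\max_{0\le j\le K}|F_{k-j}|\ge1/K\quad\text{and}\quad\max_{0\le j\le K}|G_{-k+j}|\ge1/K.\label{eq:S2}
\end{gather}
Condition \eqref{eq:S1} implies that for $s\ge0$ and large $k$,
\begin{equation}\label{eq:growth}
|F|,\,|F'|\le e^{(K+1)k+ks},\qquad |G|,\,|G'|\le e^{(K+1)k+s^2/(2\gamma)}.
\end{equation}
The definition is invariant under $(F(w),G(w))\mapsto(G(-w),F(-w))$. Every statement about $s\ge0$ therefore has a mirror image for $s\le0$.

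\subsection{Coefficient estimates}

We recover the phase locally and then synchronize neighbouring phases, a strategy also used in \cite{GL}.

\begin{lemma}\label{lem:local}
There is an absolute constant $C$ such that for all $k\ge1$, $p,\tilde p\in\Pol_k$ and $s_0\in\R$,
$$
\min_{\tau\in S^1}\max_{|j|\le k}|p_j-\tau\tilde p_j|\,e^{js_0}\le e^{Ck}\,\big\||p|-|\tilde p|\big\|_{L^2(\{|s-s_0|\le1\})}.
$$
\end{lemma}
\begin{proof}
By translation, let $s_0=0$. Equip $\Pol_k$ with the $\ell^2$-norm of the coefficients. By Lemma \ref{lem:orth}, it suffices to prove $\||p|-|\tilde p|\|_{L^2(Z_1)}\ge e^{-Ck}$ when $p\perp\tilde p$ and $\|p\|^2+\|\tilde p\|^2=1$.

In this case the numbers $M_{jl}=p_j\overline{p_l}-\tilde p_j\overline{\tilde p_l}$ satisfy $\sum|M_{jl}|^2=\|p\|^4+\|\tilde p\|^4\ge\frac12$. The $m$-th Fourier coefficient in $\theta$ of $|p|^2-|\tilde p|^2$ is $\sum_lM_{l+m,l}\,e^{(2l+m)s}$. This is $e^{-2ks}$ times a polynomial of degree at most $4k$ in $e^s$. Expansion in Legendre polynomials shows that the coefficients of such a polynomial are at most $e^{Ck}$ times its norm in $L^2([1/e,e])$. Hence $\||p|^2-|\tilde p|^2\|_{L^2(Z_1)}\ge e^{-Ck}$. The claim follows since $|p|+|\tilde p|\le e^{Ck}$ on $Z_1$.
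\end{proof}

\begin{lemma}\label{lem:separated}
Let $f,g$ be as in Proposition \ref{prop:lower}. After multiplication of $g$ by a suitable phase factor, the sequence $F=\mathcal L\frac{f+g}2$, $G=\mathcal L\frac{f-g}2$ is separated.
\end{lemma}
\begin{proof}
Write $x\preceq y$ for $x\le e^{Ck}y$. Let $c_j$ and $d_j$ be the coefficients of $f$ and $g$ with respect to the $T_{jq}\ph$. We have $\|f\|^2+\|g\|^2=2^{3/2}$ and $\big|\|f\|-\|g\|\big|\le2^{1/4}\|D(f,g)\|_{L^2}\to0$. Thus $\|c\|_{\ell^2}\asymp\|d\|_{\ell^2}\asymp1$.

For integers $|n|\le k$ we have $e^{-\gamma n^2}\preceq\Omega$ on $\{|s-\gamma n|\le1\}$. So \eqref{eq:J0} and Lemma \ref{lem:local}, applied to $\mathcal Lf$ and $\mathcal Lg$ at $s_0=\gamma n$, give $\tau_n\in S^1$ with
\begin{equation}\label{eq:localphase}
|c_j-\tau_nd_j|\,e^{-\gamma(n-j)^2/2}\preceq\delta\qquad(|j|,|n|\le k).
\end{equation}
Put $B_n=\max_j|d_j|e^{-\gamma(n-j)^2/2}$. Changing $n$ by one changes each Gaussian factor by at most $e^{Ck}$. Therefore
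\begin{equation}\label{eq:sync}
B_{n\pm1}\preceq B_n,\qquad |\tau_{n+1}-\tau_n|\,B_n\preceq\delta .
\end{equation}

Let $j_-$ and $j_+$ be the smallest and largest indices with $|d_j|\ge1/k$. Suppose that $|\tau_{n+1}-\tau_n|\le k^{-2}$ whenever $j_-\le n<j_+$. Then \eqref{eq:localphase} with $n=j$ gives $\|c-\tau_{j_-}d\|_{\ell^2}=O(k^{-1/2})$, which contradicts $f\perp g$ for large $k$. Hence $B_n\preceq\delta$ for some $n$ with $j_-\le n<j_+$.

Since $B_n\ge k^{-1}e^{-\gamma(n-j_\pm)^2/2}$, this forces $|n-j_\pm|\ge k-C$. Consequently $|n|\le C$ and $|j_\pm\mp k|\le 2C$. It follows that $B_0\preceq\delta$, and together with \eqref{eq:localphase} we get
\begin{equation}\label{eq:envelope}
|c_j|,\,|d_j|\preceq e^{-\gamma(k^2-j^2)/2}\qquad(|j|\le k).
\end{equation}

For $0\le n\le k$, the index $j_+$ shows that $e^{-\gamma(k-n)^2/2}\preceq B_n$. Summing \eqref{eq:sync}, we obtain $|\tau_j-\tau_k|\preceq\delta e^{\gamma(k-j)^2/2}$ for $0\le j\le k$. In this range $(k-j)^2\le k^2-j^2$. So \eqref{eq:localphase}, \eqref{eq:envelope} and the mirror argument give
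\begin{equation}\label{eq:twophases}
|c_j-\tau_kd_j|\preceq\delta\quad(j\ge0),\qquad |c_j-\tau_{-k}d_j|\preceq\delta\quad(j\le0).
\end{equation}

Split $g=g_++g_-$ into the terms with $j\ge0$ and $j<0$. For $j\ge0>l$ we have $\langle T_{jq}\ph,T_{lq}\ph\rangle=2^{-1/2}e^{-\gamma(j-l)^2/2}\le e^{-\gamma(j^2+l^2)/2}$. Hence $|\langle g_+,g_-\rangle|\preceq B_0^2\preceq\delta$. Now $\langle f,g\rangle=0$ and \eqref{eq:twophases} imply
$$
\big|\tau_k\|g_+\|^2+\tau_{-k}\|g_-\|^2\big|\preceq\delta .
$$
The numbers $\|g_\pm\|^2$ thus differ by at most $e^{Ck}\delta$, while their sum is bounded below. We conclude that $|\tau_k+\tau_{-k}|\preceq\delta$.

Replace $g$ by $\tau_kg$. Then \eqref{eq:bargmann}, \eqref{eq:envelope} and \eqref{eq:twophases} give \eqref{eq:S1}. They also show that $|c_j+d_j|\le e^{-k}$ for all $j\le k-C$, if $C$ is large enough. Since $\|f+g\|=2^{3/4}$, one of the boundedly many remaining coefficients is bounded below. The same argument applies to $f-g$, which proves \eqref{eq:S2}.
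\end{proof}

\subsection{Pointwise estimates}

We attach a potential to each profile. Below, $\eps=\sgn\sigma$, $e_1=(1,0)$ and $x_+=\max(x,0)$.

\begin{lemma}\label{lem:potential}
Let $\Phi\in\{\Phi_0,\Phi_1,\Phi_*\}$ have mass $I$. There is a Lipschitz function $\psi\ge0$ of $\omega=\sigma+i\beta$, with period $i\pi/2$, such that $\chi=|\sigma|+\psi$ satisfies
$$
\Delta\chi=\frac2I\,\Phi,\qquad \psi+|\nabla\psi|\le Ce^{-2|\sigma|}.
$$
If $\Phi\in\{\Phi_0,\Phi_*\}$, then $\chi\in C^2$ and
\begin{equation}\label{eq:slope}
\Big|\nabla\chi-\frac{\eps}{50}\,e_1\Big|\le\frac{49}{50}\qquad(\sigma\ne0).
\end{equation}
\end{lemma}
\begin{proof}
Solving the equation mode by mode, we define
\begin{equation}\label{eq:psi}
\frac I2\,\psi=\int_{|\sigma|}^\infty(t-|\sigma|)\,\Phi^{(0)}(t)\,dt-\sum_{m\ge1}\frac{\cos4m\beta}{8m}\,\big(e^{-4m|\cdot|}*\Phi^{(m)}\big)(\sigma).
\end{equation}
The estimates below show that the series converges uniformly and that $\psi=O(e^{-2|\sigma|})$. Hence $\Delta\chi=2\Phi/I$ in the sense of distributions.

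\emph{The profiles $\Phi_0$ and $\Phi_*$.} Both are Lipschitz, so $\chi\in C^2$. The coefficients $b_j$ from Lemma \ref{lem:mass} are positive and decreasing, with $b_1=\frac12$, $b_2=\frac18$ and $\sum b_j=1$. For $m\ge1$ this gives
$$
0\le\Phi_0^{(m)}=4r^{m-1/2}\Big(b_m-\sum_{j\ge1}b_jb_{j+m}r^{2j}\Big)\le4b_me^{-2|\sigma|}.
$$
The gradient of the $m$-th term in \eqref{eq:psi} has length at most $\frac12e^{-4m|\cdot|}*\Phi_0^{(m)}$, and $e^{-4m|\cdot|}*e^{-2|\cdot|}\le\frac{2m}{4m^2-1}e^{-2|\cdot|}$. So the gradient of the series is at most $e^{-2|\sigma|}$ times
$$
\sum_{m\ge1}\frac{4m\,b_m}{4m^2-1}\le\frac23+\frac1{15}+\frac{12}{35}\cdot\frac38<0.864=0.96\cdot0.9 .
$$
On the other hand, \eqref{eq:zeromode} yields
$$
e^{2|\sigma|}\int_{|\sigma|}^\infty\Phi_0^{(0)}\ge1-\sum_{j\ge1}\frac{b_j^2}{4j-1}\ge1-\frac1{12}-\frac1{112}>0.9 .
$$
With $T=\frac2I\int_{|\sigma|}^\infty\Phi^{(0)}\in(0,1]$, we obtain
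$$
|\nabla\chi-\eps(1-T)e_1|\le0.96\,T .
$$
This also holds for $\Phi_*$, where the series is absent. Now \eqref{eq:slope} follows from $|0.98-T|+0.96\,T\le0.98$. We also see that $|\nabla\psi|\le2T\le Ce^{-2|\sigma|}$, and that $\psi$ decreases to $0$ as $|\sigma|$ grows. In particular $\psi\ge0$.

\emph{The profile $\Phi_1$.} By \eqref{eq:zeromode}, the first term in \eqref{eq:psi} is at least $2e^{-2|\sigma|}$. The $\alpha_j$ are positive and decreasing, so that
$$
0\le\Phi_1^{(m)}=16\sqrt r\sum_{j\ge0}\alpha_j\alpha_{j+m}r^{2j+m}\le\frac{16\,\alpha_m\,r^{m+1/2}}{\sqrt{1-r^2}} .
$$
We use $e^{-4m|\sigma-t|}\le e^{-2|\sigma|}e^{2|t|}$, $\alpha_1=\frac12$ and $\sum_{m\ge1}\alpha_m/m=2\log2$. The series in \eqref{eq:psi} is then at most $e^{-2|\sigma|}$ times
$$
\sum_{m\ge1}\frac{\alpha_m}m\int_0^1\frac{r^{m-1}\,dr}{\sqrt{1-r^2}}\le\frac\pi4+2\log2-\frac12<2 .
$$
Hence $\psi\ge0$. Near a singular point $\omega_0$ we have $\Phi_1=2/|\omega-\omega_0|+O(1)$, so $\chi$ differs from a multiple of $|\omega-\omega_0|$ by a $C^1$-function. Thus $\nabla\psi$ is locally bounded. For $|\sigma|\ge1$, its decay follows from that of $\psi$ and $\Delta\psi$ by the interior gradient estimate for Poisson's equation.
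\end{proof}

Let $F,G\in\Pol_k$ be linearly independent, let $\omega=\frac12\log(F/G)$, and let $\eta$ be a smooth real function on $Z$. Set
\begin{equation}\label{eq:ell}
\ell=\tfrac12\log|FG|+\eta,\qquad \rho=\ell+|\sigma|=\log\max(|F|,|G|)+\eta ,
\end{equation}
and define
$$
U=\tfrac12\rho_+^2+\ell_+\psi(\omega),\qquad X=\eps\rho_+e_1+\ell_+(\nabla\psi)(\omega),\qquad Y=\rho_++\mathbf 1_{\{\ell>0\}}\psi(\omega).
$$
In the vector field $X=(X_1,X_2)$, the gradient of $\psi$ is taken in $(\sigma,\beta)$ and then evaluated at $\omega(w)$. The next inequality is the core of the proof.

\begin{lemma}\label{lem:pointwise}
Let $\Phi\in\{\Phi_0,\Phi_*\}$, and suppose that $0$ is a regular value of $\ell$. Then $U$ and $X$ are locally Lipschitz and, in the sense of distributions on $Z$,
\begin{equation}\label{eq:pointwise}
\Delta U-2k\dv X+k^2+\frac{2k^2}{I}\,\ell_+\Phi(\omega)\ \ge\ Y\Delta\eta+\frac1{50}\,|\nabla\rho_+-k\eps e_1|^2 .
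\end{equation}
\end{lemma}
\begin{proof}
The set $\{\ell<0\}$ contains the zeros of $FG$. On this set,
$$
U=\tfrac12(\ell+\sigma)_+^2+\tfrac12(\ell-\sigma)_+^2,\qquad X=\big((\ell+\sigma)_+-(\ell-\sigma)_+\big)e_1 .
$$
Here $\ell+\sigma=\log|F|+\eta$ and $\ell-\sigma=\log|G|+\eta$, and at most one of them is positive. So $U$ is $C^{1,1}$ there, and the left-hand side of \eqref{eq:pointwise} equals $\rho_+\Delta\eta+|\nabla\rho_+-k\eps e_1|^2$ almost everywhere.

On $\{\ell>0\}$ we have
$$
U=\tfrac12(\ell^2+\sigma^2)+\ell\chi(\omega),\qquad X=\sigma e_1+\ell(\nabla\chi)(\omega),\qquad Y=\ell+\chi(\omega).
$$
Put $\lambda=\ell_s-i\ell_\theta$, $b=(\chi_\sigma-i\chi_\beta)(\omega)$ and $H=1+\frac2I\ell\,\Phi(\omega)\ge1$. The chain rule gives
$$
\Delta U=|\lambda|^2+H|\omega'|^2+2\re(\bar\lambda b\,\omega')+Y\Delta\eta,\qquad
\dv X=\re(H\omega'+\bar\lambda b).
$$
With $\xi=\omega'-k$, the left-hand side of \eqref{eq:pointwise} minus $Y\Delta\eta$ is therefore
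$$
|\lambda|^2+H|\xi|^2+2\re(\bar\lambda b\,\xi)\ge\frac1{50}|\lambda+\eps\xi|^2=\frac1{50}|\nabla\rho-k\eps e_1|^2 .
$$
The inequality uses $|b-\eps/50|\le49/50$, which holds off the null set $\{\sigma=0\}$.

Finally, $U$ and $X$ are continuous across the smooth curve $\{\ell=0\}$, and $\nabla U$ jumps by $\psi(\omega)\nabla\ell$. The curve thus contributes $\psi(\omega)|\nabla\ell|$ times arc length to $\Delta U$, which is a nonnegative measure.
\end{proof}

\subsection{$L^2$-estimates}

We use two classical facts. Mahler's inequality \cite{Mahler} states that the $j$-th coefficient of a polynomial of degree at most $n$ is bounded by $\binom nj$ times the geometric mean of its modulus on the unit circle. Secondly, a locally uniformly bounded sequence of subharmonic functions has a subsequence that converges in $L^1_{\rm loc}$, together with its gradients, to a subharmonic function \cite[Theorems 3.2.12 and 3.2.13]{Hormander}.

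\begin{lemma}\label{lem:polynomial}
Let $\Phi\in\{\Phi_0,\Phi_*\}$ have mass $I$. Let $F,G$ be separated with constant $K$, put $L=2K+20$, and assume that $\int_{Z_{L+1}}|FG|\Phi(\omega)\,dA=O(k^K)$. Then the following hold.
\begin{enumerate}
\item[(a)] $|F_{k-j}|,\,|G_{-k+j}|\le k^{C(1+j)}$ for $0\le j\le k$.
\item[(b)] The set $\mathcal B=\{\max(|F'/F|,|G'/G|)<k/2\}$ satisfies $\sup_{n\in\mathbb Z}A(\mathcal B\cap\{n\le s\le n+1\})\to0$.
\item[(c)] If $|F_kG_{-k}|\to1$, then every fixed smooth weight $W>0$ on $Z$ satisfies
$$
\liminf\ k\int_{Z_{L+1}}|FG|\,\Phi(\omega)\,W\,dA\ \ge\ I\exp\langle\log W\rangle_0 .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: choice of two circles.} Let $w_\nu$ be the zeros of $F$ in $Z$, with multiplicity, and let $s_\nu=\re w_\nu$. There are at most $2k$ of them. By Jensen's formula, $m(s)=\langle\log|F|\rangle_s$ is convex, and its right derivative satisfies
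$$
k-m'(s)\ge N(s):=\#\{\nu:s_\nu>s\}.
$$
Mahler's inequality gives
\begin{equation}\label{eq:mahler}
m(s)-ks\ge\log|F_{k-j}|-j(s+\log2k)\qquad(0\le j\le k).
\end{equation}
By \eqref{eq:S2}, it follows that
\begin{equation}\label{eq:mlower}
m(s)\ge ks-C\log k\qquad(0\le s\le L+1).
\end{equation}
On a circle without zeros we have $\log|F|-m=h=h^-+h^+$, where
$$
h^-=\sum_{s_\nu<s}\log|1-e^{w_\nu-w}|,\qquad h^+=\sum_{s_\nu>s}\log|1-e^{w-w_\nu}| .
$$
Thus $|h|\le\Lambda(s):=-\sum_\nu\log(1-e^{-|s-s_\nu|})$. Since $\int_\R\Lambda\le2\pi^2k/3<7k$, the set of $s^+\in(L,L+1)$ with $\Lambda(s^+)\le7k$ has positive measure. On such a circle, \eqref{eq:mlower}, \eqref{eq:growth} and the choice of $L$ give
\begin{equation}\label{eq:circle}
|F|\ge e^{(L-8)k},\qquad \max\Big(\frac{|G|}{|F|},\ \frac{|G'|}{|F|},\ \frac{|GF'|}{|F|^2}\Big)\le e^{-k}.
\end{equation}
The Fourier coefficients in $\theta$ satisfy $\partial_s\widehat{h^\pm}(n)=\pm|n|\widehat{h^\pm}(n)$. By Parseval and Cauchy--Schwarz,
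\begin{equation}\label{eq:variance}
\langle h\,\partial_sh\rangle_s=\sum_{n\ne0}|n|\big(|\widehat{h^+}(n)|^2-|\widehat{h^-}(n)|^2\big)
\le\sum_{n\ge1}\frac{N(s)}{2n}\sum_{s_\nu>s}e^{-2n(s_\nu-s)}\le\frac12N(s)\Lambda(s).
\end{equation}
We choose $s^-\in(-L-1,-L)$ in the same way for $G$, and write
$$
Z'=\{s^-<s<s^+\},\qquad M^+=m(s^+)-ks^+,\qquad M^-=\langle\log|G|\rangle_{s^-}+ks^- .
$$

\emph{Step 2: integration of \eqref{eq:pointwise}.} By \eqref{eq:circle} and its mirror image, $F$ and $G$ are linearly independent. Let $\eta$ be smooth and equal to a constant $\eta_\infty=O(\log k)$ for $|s|\ge1$. By Sard's theorem, $0$ becomes a regular value of $\ell$ after a suitable constant in $[0,1/k]$ is subtracted from $\eta$. We do so tacitly, as it affects none of the estimates. Inequality \eqref{eq:pointwise} can be integrated over $Z'$ for almost all $s^\pm$, and we pick such values in Step 1.

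On the circle $s=s^+$ we have $\eps=1$, $\rho=\log|F|+\eta_\infty>0$ and $\ell_+=O(k)$. The terms of $X$ and $\partial_sU$ that involve $\psi$ are $O(ke^{-k})$, by Lemma \ref{lem:potential} and \eqref{eq:circle}. Hence
$$
\langle2kX_1-\partial_sU\rangle_{s^+}=(2k-m')(m+\eta_\infty)-\langle h\,\partial_sh\rangle_{s^+}+o(1)\ge k\,(m(s^+)+\eta_\infty)-o(1).
$$
In the last step we used \eqref{eq:variance}, $k-m'\ge N$ and $m+\eta_\infty\ge19k\ge\Lambda/2$. The circle $s=s^-$ is symmetric. We integrate \eqref{eq:pointwise} and divide by $k$ to obtain
\begin{equation}\label{eq:master}
\frac{2k}I\int_{Z'}\ell_+\Phi(\omega)\,dA\ge M^++M^-+2\eta_\infty+\frac1k\int_{Z_1}Y\Delta\eta\,dA+\frac1{50k}\int_{Z'}|\nabla\rho_+-k\eps e_1|^2dA-o(1).
\end{equation}

\emph{Step 3: a constant weight.} Take $\eta=-K\log k$. Since $2\ell_+\le e^{2\ell}\le k^{-2K}|FG|$, the left-hand side of \eqref{eq:master} is bounded. Also $M^\pm\ge-C\log k$ by \eqref{eq:mlower}. For $R_k=\rho_+/k$ we conclude that
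\begin{equation}\label{eq:deficit}
|M^\pm|\le C\log k,\qquad \int_{Z'}|\nabla R_k-\eps e_1|^2\,dA\le\frac{C\log k}k .
\end{equation}
The first bound and \eqref{eq:mahler} prove (a).

The functions $R_k$ are subharmonic, and they are locally uniformly bounded on $Z$ by \eqref{eq:growth}. Consider a subsequence along which $s^\pm\to s^\pm_\infty$, and $R_k\to R$ and $\nabla R_k\to\nabla R$ in $L^1_{\rm loc}$. By \eqref{eq:deficit}, on $s_\infty^-<s<s_\infty^+$ the limit $R$ is a convex function of $s$ alone, with $|R'|=1$ almost everywhere. So it has the form $|s-s_0|+c$ with $s_0\in[s_\infty^-,s_\infty^+]$.

The circular means of $R_k$ are convex in $s$ and hence converge locally uniformly. Moreover, $\langle R_k\rangle_{s^\pm}=|s^\pm|+o(1)$ by the first bound in \eqref{eq:deficit}. This forces $s_0=c=0$. The limit does not depend on the subsequence, so
\begin{equation}\label{eq:profile}
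R_k\to|s|\quad\text{in }L^1(Z_1),\qquad \langle R_k\rangle_0\to0 .
\end{equation}

\emph{Step 4: proof of (b).} Almost everywhere on $\mathcal B$ we have $|\nabla R_k|\le\frac12$. Thus $A(\mathcal B\cap Z_L)\to0$ by \eqref{eq:deficit}. Next, \eqref{eq:profile} gives $m(0)\le o(k)$. Convexity and \eqref{eq:mlower} then yield
$$
N(1)\le k-m'(1)\le k-m(1)+m(0)\le o(k).
$$
For $s\ge L$ we write
$$
\frac{F'}F=m'(1)+\sum_{s_\nu\le1}\frac1{e^{w-w_\nu}-1}+\sum_{s_\nu>1}\frac1{1-e^{w_\nu-w}} .
$$
The first term is $k-o(k)$, and the second has modulus at most $2k/(e^{19}-1)$. The third has $L^1$-norm at most $CN(1)=o(k)$ on every annulus of width one. Markov's inequality and the mirror argument for $G$ prove (b).

\emph{Step 5: proof of (c).} Normalize $W$ so that $\langle\log W\rangle_0=0$. Fix a smooth $\eta$ that equals a constant $\eta_\infty$ for $|s|\ge1$ and satisfies $2\eta\le1+\log W$ on $Z_{L+1}$, with equality on $s=0$. Then $2\ell_+\le e^{2\ell-1}\le|FG|\,W$ on $Z_{L+1}$.

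The function $Y/k$ for this $\eta$ differs from the function $R_k$ of Step 3 by $O(k^{-1}\log k)$. So \eqref{eq:profile} gives
$$
\frac1k\int_{Z_1}Y\Delta\eta\,dA\to\int_Z|s|\,\Delta\eta\,dA=2\langle\eta\rangle_0-2\eta_\infty=1-2\eta_\infty .
$$
Finally, $M^++M^-\ge\log|F_kG_{-k}|=o(1)$ by \eqref{eq:mahler} with $j=0$. Inserting these facts into \eqref{eq:master}, we obtain
$$
\frac kI\int_{Z_{L+1}}|FG|\,\Phi(\omega)\,W\,dA\ge1-o(1),
$$
which is (c).
\end{proof}

For the rest of this section, $f,g,F,G$ are as in Lemma \ref{lem:separated}. The phase factor introduced there changes neither $J_0$ nor $J_1$. After enlarging $K$, Lemma \ref{lem:polynomial} applies to $F,G$ with $\Phi=\Phi_0$.

\begin{lemma}\label{lem:L2}
We have $|F_k|\to1$ and $|G_{-k}|\to1$. Moreover, \eqref{eq:rigid} holds and $\liminf kJ_0\ge I_0P$.
\end{lemma}
\begin{proof}
The signal $(f+g)/2$ has norm $\|\ph\|$ and coefficients $u_j=F_je^{-\gamma(k^2-j^2)/2}$. Lemma \ref{lem:polynomial}(a) gives $|u_{k-j}|\le k^{C(1+j)}e^{-\gamma kj/2}$ for $1\le j\le k$. For $j<0$, \eqref{eq:S1} gives $|u_j|\le e^{Kk}\delta$. Hence $(f+g)/2=F_kT_a\ph+o(1)$ and $|F_k|\to1$. In the same way, $(f-g)/2=G_{-k}T_{-a}\ph+o(1)$ and $|G_{-k}|\to1$. This proves \eqref{eq:rigid}.

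The bound on $J_0$ is Lemma \ref{lem:polynomial}(c) with $W=\Omega$, since $\exp\langle\log\Omega\rangle_0=P$ by \eqref{eq:theta}.
\end{proof}

\subsection{$W^{1,2}$-estimates}

We compare $J_1$ with the Dirichlet integral of $\min(|F|,|G|)$, and then apply Lemma \ref{lem:polynomial} to the derivatives of $F$ and $G$.

\begin{lemma}\label{lem:W12}
We have $\liminf J_1/k\ge I_1P$.
\end{lemma}
\begin{proof}
Passing to a subsequence, we may assume that $J_1=O(k)$. Put
$$
W=e^{2\eta}=e^{-2s^2/\gamma}\Theta(\theta)\le\Omega,\qquad S=|FG|\,W,\qquad \mu=\min(|F|,|G|)\,e^\eta .
$$
Then $\mu^2=Se^{-2|\sigma|}$, $|\Delta\eta|\le C$ and $|\nabla\eta|\le C(1+|s|)$. By \eqref{eq:growth},
\begin{equation}\label{eq:mutail}
\mu\le e^{Ck-s^2/(2\gamma)} .
\end{equation}
Integrals without a domain are taken over $Z$ with respect to $dA$.

\emph{Step 1: comparison.} Let $\tilde\psi=\psi\circ\omega$, where $\psi$ is the potential of $\Phi_1$. Away from the zeros of $FG$, the Laplacian of $|\sigma|$ as a function of $w$ is a measure $\nu$ carried by $\{\sigma=0\}$. On that set $\mu^2=S$. We have
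$$
\Delta\tilde\psi=\frac2{I_1}\Phi_1(\omega)|\omega'|^2-\nu,\qquad
\Delta S\ge2S\Delta\eta,\qquad
\dv(\mu\nabla\mu)=2|\nabla\mu|^2+\mu^2\Delta\eta-S\nu .
$$
Since $0\le S\tilde\psi\le C\mu^2$, these relations combine to
$$
\dv\big(S\nabla\tilde\psi-\tilde\psi\nabla S-\mu\nabla\mu\big)\le\frac2{I_1}S\,\Phi_1(\omega)|\omega'|^2-2|\nabla\mu|^2+C\mu^2 .
$$
The vector field on the left has length at most $C(|F'G|+|FG'|+|FG||\nabla\eta|)W$. It is therefore bounded near the finitely many zeros of $FG$ and decays rapidly at infinity. Integration gives
\begin{equation}\label{eq:compare}
I_1\int|\nabla\mu|^2\le J_1+C\int\mu^2 .
\end{equation}

\emph{Step 2: the last term is negligible.} Let $n=\lceil k^{2/3}\rceil$. By \eqref{eq:mutail}, the integral of $\mu^2$ outside $Z_n$ tends to $0$. Let $\mathcal B$ be the set from Lemma \ref{lem:polynomial}(b). Since $2\omega'=F'/F-G'/G$, almost everywhere on $Z_n\setminus\mathcal B$ we have
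$$
\frac{|\nabla\mu|}\mu+2|\omega'|\ge\max\big(|F'/F|,|G'/G|\big)-|\nabla\eta|\ge\frac k4 .
$$
Also $4\int\mu^2|\omega'|^2\le J_1$, because $\Phi_1\ge4e^{-2|\sigma|}$. Hence
$$
\int_{Z_n\setminus\mathcal B}\mu^2\,dA\le\frac C{k^2}\Big(J_1+\int|\nabla\mu|^2\Big).
$$
On an annulus $Z''$ of width one, H\"older's inequality and the embedding $W^{1,2}\subset L^4$ give
$$
\int_{Z''\cap\mathcal B}\mu^2\,dA\le C\,A(Z''\cap\mathcal B)^{1/2}\int_{Z''}\big(|\nabla\mu|^2+\mu^2\big)\,dA .
$$
We sum over these annuli and use Lemma \ref{lem:polynomial}(b). Altogether,
$$
\int\mu^2\le o(1)\Big(1+J_1+\int|\nabla\mu|^2+\int\mu^2\Big).
$$
Together with \eqref{eq:compare}, this shows that
\begin{equation}\label{eq:mu}
\int\mu^2=o(k),\qquad I_1\int|\nabla\mu|^2\le J_1+o(k).
\end{equation}

\emph{Step 3: conclusion.} Almost everywhere, $\min(|F'|,|G'|)\,e^\eta\le|\nabla\mu|+\mu|\nabla\eta|$. For every fixed $L'$, \eqref{eq:mu} therefore implies
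$$
I_1\int_{Z_{L'}}\min(|F'|,|G'|)^2\,W\,dA\le J_1+o(k).
$$
The sequence $F'/k$, $G'/k$ is again separated, and its extreme coefficients are $F_k$ and $-G_{-k}$. By the last display and Lemma \ref{lem:L2}, it satisfies the hypotheses of Lemma \ref{lem:polynomial}(c) with $\Phi=\Phi_*$. Recall that $I_*=1$ and $\exp\langle\log W\rangle_0=P$. For $L'$ large enough, the last integral is thus at least $(P-o(1))k$.
\end{proof}

\section{Proofs of Sections \ref{sec:operator} and \ref{subsec:couple}}\label{sec:rest}

\begin{proof}[Proof of Proposition \ref{prop:gradient}]
All derivatives and integrals in this proof are taken in $(x,y)\in\R^2$. By \eqref{eq:bargmann}, $\Delta\log|V_\ph f|=-2\pi$ away from the zeros of $V_\ph f$, and likewise for $g$. Put $D=D(f,g)$. Expanding $D^2=|V_\ph f|^2+|V_\ph g|^2-2|V_\ph f||V_\ph g|$ and differentiating gives
$$
|\nabla D|^2-\frac14\Delta(D^2)=\pi D^2+\frac12|V_\ph f||V_\ph g|\,\Big|\nabla\log\frac{|V_\ph f|}{|V_\ph g|}\Big|^2 ,
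$$
where the last term is absent if $f=0$ or $g=0$. The field $\nabla(D^2)$ is locally bounded and has Gaussian decay, so integration proves the identity.

For the inequality, let $t,u,v$ be as in \eqref{eq:reduction}, so that $f=u/t+v$ and $g=u/t-v$. The quotient $h=V_\ph u/V_\ph v=\mathcal Lu/\mathcal Lv$ is a meromorphic function of $x-iy$, and a rational function of $e^w$. If it is constant, then $E(f_1,g_1)=0$. Otherwise, set
$$
S=\frac{|V_\ph v|^2}{|h|^2},\qquad R=|h^2-t^2|,\qquad \Psi_t=R+\re(h^2)-t^2\ge0 .
$$
The triangle inequality gives $\Psi_t\ge\Psi_1$. Furthermore,
\begin{equation}\label{eq:Psi}
2t^2\Psi_t=|h|^4-(R-t^2)^2\le2|h|^2\big(|h|^2+t^2-R\big).
\end{equation}
Since $D^2=2t^{-2}|V_\ph v|^2(|h|^2+t^2-R)$, this means that $2S\Psi_t\le D^2$.

Outside a discrete set we have $\Delta\Psi_t=4|hh'|^2/R$ and $\Delta\log S=-4\pi$. As $V_\ph f/V_\ph g=(h+t)/(h-t)$, it follows that
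\begin{equation}\label{eq:green}
E(f,g)=2\int\frac{|V_\ph v|^2|h'|^2}{R}=\frac12\int S\,\Delta\Psi_t=\frac12\int\Psi_t\,\Delta S=\frac12\int\Psi_tS\big(|\nabla\log S|^2-4\pi\big).
\end{equation}
To justify Green's formula, we check that $S\nabla\Psi_t-\Psi_t\nabla S$ is locally bounded. At a zero of $h$ we have $S=O(|h|^{-2})$, and $\Psi_t=O(|h|^4)$ by \eqref{eq:Psi}. At a pole we have $S=|V_\ph u|^2|h|^{-4}$ and $\Psi_t=O(|h|^2)$. In both cases, differentiation costs only one power of the distance to the point. Elsewhere $S$ is smooth and $\Psi_t$ is locally Lipschitz. The field also has Gaussian decay, by \eqref{eq:bargmann}.

Formula \eqref{eq:green} holds for $(f_1,g_1)$ as well, with $t$ replaced by $1$ and with the same $S$. Therefore
$$
\pi\|D\|_{L^2}^2+E(f,g)\ge\frac12\int\Psi_tS\,|\nabla\log S|^2\ge\frac12\int\Psi_1S\,|\nabla\log S|^2\ge E(f_1,g_1),
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:couple}]
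For this pair, $F=e^{kw}Q(e^{-w})$ and $G=e^{-kw}Q(e^w)$. Choose $s_0>0$ such that $Q$ has no zeros in $|z|\le e^{2s_0}$. For $s\ge s_0$ we have
$$
|F|\ge ce^{ks},\qquad |G|\le Ce^{-(k-n)s},\qquad |F'G-FG'|\le Cke^{ns}.
$$
The integrands in \eqref{eq:J0} and \eqref{eq:J1} are thus $O(k^2e^{-2(k-n)s})$ there. By symmetry, the region $|s|\ge s_0$ contributes an exponentially small amount.

On $Z_{s_0}$ we have $\omega=k\tilde w$, where
$$
\tilde w=w+\frac1{2k}\big(\log Q(e^{-w})-\log Q(e^w)\big).
$$
This map tends to the identity in $C^1$ and is injective for large $k$, so we may integrate in the variable $\tilde w$. For each profile, the measure $k\,\Phi(k\tilde w)\,dA(\tilde w)$ has total mass $I$ and converges weakly to $I\,d\theta/2\pi$ on the circle $s=0$. The remaining factor $|FG|\,\Omega$ is continuous and independent of $k$. On that circle it equals $|Q(e^{i\theta})|^2\Theta(\theta)$. This gives both limits.

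For $Q=1$ the limit is the mean of $\Theta$, which is $1$. Finally, the function
$$
Q_\infty(z)=\prod_{m\ge1}\big(1+e^{-(2m-1)\gamma/4}z\big)^{-1}
$$
is holomorphic and zero-free near the closed unit disc, and $|Q_\infty(e^{i\theta})|^2\Theta(\theta)=P$ by \eqref{eq:theta}. Its Taylor polynomials of high degree are therefore admissible choices of $Q$, and they give limits arbitrarily close to $P$.
\end{proof}

\end{document}
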